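\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}

\begin{document}
\title{Covering classes and direct powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single direct power of a module $M$ decides whether $\Add(M)$ is a covering class. If $\kappa\ge|M|$ is an infinite cardinal and $M^\kappa$ has an $\Add(M)$-cover, then $M$ has a perfect decomposition, so that $\Add(M)$ is closed under direct limits. The bound $\kappa\ge |M|$ is optimal for every infinite value of $|M|$. If $M$ is uniserial, or more generally a direct sum of modules with semilocal endomorphism rings, then the countable power $M^{\N}$ suffices, whatever the size of $M$. We also obtain that a ring $R$ is right perfect as soon as $R_R^\kappa$ has a projective cover for one infinite $\kappa$ with $2^\kappa>|R|$. All results are proved in ZFC.
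\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a right module over a ring $R$. We write $\Add(M)$ for the closure of $\{M\}$ under isomorphisms, direct sums and direct summands. A morphism $p\colon C\to A$ with $C\in\Add(M)$ is an \emph{$\Add(M)$-precover} of $A$ if every morphism $M\to A$ factors through it. It is an \emph{$\Add(M)$-cover} if, in addition, every $g\in\End(C)$ with $pg=p$ is an automorphism. Precovers always exist, and $\Add(M)$ is called \emph{covering} if covers always exist. By a theorem of Enochs \cite{En}, this happens when $\Add(M)$ is closed under direct limits. The converse is the case of \emph{Enochs' conjecture} that concerns us here.

For $M=R$ the converse is due to Bass \cite{Ba}, and for direct sums of finitely presented modules to Angeleri H\"ugel \cite[Theorem~4.4]{An}. Facchini, Nazemian and P\v r\'\i hoda \cite[Corollary~3.3, Theorems~3.4 and~5.6]{FNP} proved it for a uniserial module $U$ that is finitely generated, or is artinian, or has a local endomorphism ring containing a non-surjective monomorphism. Bazzoni, Positselski and \v S\v tov\'\i\v cek \cite{BPS} brought locally split monomorphisms into the problem. Using them, \v Saroch \cite{Sa} showed that $M$ has a perfect decomposition whenever $\Add(M)$ is covering, provided that either $M$ is a direct sum of $\aleph_n$-generated modules for some $n<\omega$, or there are enough non-reflecting stationary sets; see also \cite{CP}. For arbitrary covering classes, Zhang \cite{Zh} has recently given a counterexample to the conjecture, assuming that there are no uncountable measurable cardinals.

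In this paper we replace the hypothesis that all modules have a cover by the hypothesis that one prescribed module has a cover. For an infinite cardinal $\kappa$, consider the following conditions.
\begin{enumerate}
\item[(A)] $M$ has a perfect decomposition.
\item[(B)] $\Add(M)$ is closed under direct limits.
\item[(C)] $\Add(M)$ is covering.
\item[(D$_\kappa$)] The direct power $M^\kappa$ has an $\Add(M)$-cover.
\end{enumerate}
Each of them is known to imply the next. We prove three main results.

First, \emph{the four conditions are equivalent for $\kappa=\aleph_0$ when $M$ is a direct sum of modules with semilocal endomorphism rings} (Theorem~\ref{semilocal}). This includes all uniserial and serial modules. Thus, for every uniserial module $U$, either $\Add(U)$ is closed under direct limits or $U^{\N}$ has no $\Add(U)$-cover.

Second, \emph{the four conditions are equivalent for an arbitrary module $M$ when $\kappa\ge|M|$} (Theorem~\ref{general}). It is enough that $M$ be a direct sum of $\kappa$-generated modules of cardinality less than $2^\kappa$.

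Third, \emph{for all infinite cardinals $\kappa<\mu$ there is a module of cardinality $\mu$ that satisfies {\rm (D$_\kappa$)} but not {\rm (C)}} (Theorem~\ref{sharp}). So $\mu$ is exactly the least exponent that works for all modules of cardinality $\mu$.

The equivalence of (A), (B) and (C) in ZFC is a consequence, but the criterion (D$_\kappa$) is a statement of a different kind. The modules without covers found in \cite{BPS,Sa} are direct limits of modules in $\Add(M)$, and $M^\kappa$ need not be such a limit. For example, $R^\kappa$ need not be flat. For $M=R$, our criterion contains both the implication (C)$\Rightarrow$(B) of Bass and the theorem of Chase \cite[Theorem~3.3]{Ch} that $R$ is right perfect if all powers of $R_R$ are projective. In both positive results we can even allow covers with respect to a larger class $\Add(W)$, which need not be covering. For instance, a finitely presented module whose powers have pure-projective covers has a perfect decomposition (Corollary~\ref{rings}).

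The idea of testing covers on a direct power comes from \cite[Theorems~5.4 and~5.5]{FNP}. There a sufficiently large power is used, for uniserial modules whose non-invertible endomorphisms have a least kernel and which satisfy some further conditions. Like that proof, ours uses the diagonal and counting arguments of Chase \cite{Ch}; see \cite[Section~4]{HZ} for their role in decomposing direct powers. We also use the telescope argument of Bass \cite{Ba}. The difficulty is that infinite sums can be formed in $M^\kappa$, whereas the direct-sum decomposition belongs to the cover, and lifting to the cover introduces errors. We remove all these errors by a single automorphism of the cover. This is done element by element in Section~\ref{s3} and along a transfinite construction in Section~\ref{s4}. The examples are in Section~\ref{s5}.

Throughout, rings have an identity, modules are right modules, $\N=\{0,1,\dots\}$, and $\kappa$ is an infinite cardinal. A module is \emph{$\kappa$-generated} if it has a generating set of cardinality at most $\kappa$.

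\section{Preliminaries. Liftings to a cover}\label{s2}

A family of morphisms $\rho_i\colon C\to B_i$ is \emph{summable} if each element of $C$ is killed by almost all $\rho_i$, so that the family defines a morphism $C\to\bigoplus_iB_i$. A submodule $D$ of $N$ is \emph{locally split} if for every $d\in D$ there is $h\colon N\to D$ with $h(d)=d$. A \emph{local direct summand} of $N$ is an internal direct sum $\bigoplus_{i\in I}K_i\subseteq N$ all of whose finite partial sums are direct summands of $N$. Local direct summands are locally split.

A family $(M_i)_{i\in I}$ is \emph{locally $T$-nilpotent} if, for every sequence of non-isomorphisms $f_n\colon M_{i_n}\to M_{i_{n+1}}$ (repeated indices are allowed) and every $u\in M_{i_0}$, there is $n$ with $f_n\cdots f_0(u)=0$. A module has a \emph{perfect decomposition} if it is the direct sum of a locally $T$-nilpotent family of modules with local endomorphism rings. We use the following result of Angeleri H\"ugel and Saor\'\i n, which builds on work of G\'omez Pardo and Guil Asensio \cite{GG}.

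\begin{theorem}[{\cite[Theorems~1.1 and~1.4]{AS}}]\label{AS}
A module $M$ has a perfect decomposition if and only if every local direct summand of a module in $\Add(M)$ is a direct summand. In this case, $\Add(M)$ is closed under direct limits.
\end{theorem}

Together with Enochs' theorem, this gives (A)$\Rightarrow$(B)$\Rightarrow$(C)$\Rightarrow$(D$_\kappa$) for all $M$ and $\kappa$.

Let $W$ be a module and $p\colon C\to P$ an $\Add(W)$-cover. A \emph{lifting} of $z\colon B\to P$ is a morphism $y\colon B\to C$ with $py=z$. Liftings exist if $B\in\Add(W)$, and a lifting of a split monomorphism is a split monomorphism. The first part of the next lemma uses minimality in the same way as \cite[Corollary~5.3]{BPS}.

\begin{lemma}\label{lift}
Let $p\colon C\to P$ be an $\Add(W)$-cover.
\begin{enumerate}
\item If one lifting of $z\colon B\to P$ is a split monomorphism, then all liftings of $z$ are split monomorphisms.
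\item If $\theta\colon P\to P$ is a split monomorphism, then every lifting $j\colon C\to C$ of $\theta p$ is a split monomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $py=py'$ and $\rho y=1_B$. Then $g:=1_C+(y'-y)\rho$ satisfies $pg=p$. Hence $g$ is an automorphism, and $y'=gy$.

(2) Let $\theta'\theta=1_P$, and let $j'$ be a lifting of $\theta'p$. Then $pj'j=\theta'pj=\theta'\theta p=p$, so $j'j$ is an automorphism.
\end{proof}

\section{Uniserial modules and semilocal endomorphism rings}\label{s3}

The class of modules with a semilocal endomorphism ring is closed under finite direct sums and direct summands, and each of its members is a finite direct sum of indecomposable modules. It contains all uniserial modules \cite{Fa} and all artinian modules. See \cite{libro} for these facts.

\emph{In this section, until the end of the proof of Theorem~\ref{semilocal}, $W$ and $M$ are direct sums of modules with semilocal endomorphism rings, $M\in\Add(W)$, and $p\colon C\to P:=M^\kappa$ is an $\Add(W)$-cover.}

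By partitioning $\kappa$, write $P=\prod_{n\in\N}P_n$ with $P_n\cong P$. View $C$ as a direct summand of $\bigoplus_{x\in X}W_x$, where every $\End(W_x)$ is semilocal. Then each $c\in C$ has a finite support $\supp c\subseteq X$. For a finite set $F\subseteq X$, put $W_F:=\bigoplus_{x\in F}W_x$, and let $e_F\in\End(C)$ be the projection $C\to W_F$ followed by a fixed projection of $\bigoplus_{x\in X} W_x$ onto $C$. We have $e_F(c)=c$ if $\supp c\subseteq F$, and $e_F(c)=0$ if $F\cap\supp c=\emptyset$. Also, $e_{F\cup H}=e_F+e_H$ if $F\cap H=\emptyset$.

\begin{lemma}\label{avoidfinite}
Let $A$ be a direct summand of $M$ with $\End(A)$ semilocal. Let $u\in A$, $n\in\N$, and let $F\subseteq X$ be finite. There exist a finite set $H\subseteq X\setminus F$ and morphisms $y\colon A\to C$ and $\rho\colon C\to A$ such that
\[
py(A)\subseteq P_n,\qquad \supp y(u)\subseteq F\cup H,\qquad \rho y(u)=u,
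\]
and $\rho(c)=0$ whenever $H\cap\supp c=\emptyset$.
\end{lemma}

\begin{proof}
The ring $\Lambda:=\End(A\oplus W_F)$ is semilocal. On finite direct sums of copies of $A$ and $W_F$, the functor $\Hom(A\oplus W_F,-)$ is fully faithful, and its values are finitely generated projective $\Lambda$-modules. Compose it with reduction modulo $J(\Lambda)$. The resulting additive functor $B\mapsto\overline B$ is full, reflects isomorphisms, and takes values in semisimple modules of finite length.

Let $\ell$ be the length of $\overline{W_F}$, and put $m:=\ell+1$. Since $A^m$ is isomorphic to a direct summand of $P_n$, there are $g\colon A^m\to C$ and $g'\colon C\to A^m$ with $g'g=1$ and $pg(A^m)\subseteq P_n$. Write $g'e_Fg=ab$ with $b\colon A^m\to W_F$ and $a\colon W_F\to A^m$. A simple module of multiplicity $d\ge1$ in $\overline A$ has multiplicity at least $md-\ell\ge d$ in $\ker\overline b$. So $\ker\overline b$ contains a copy of $\overline A$, and there are $s\colon A\to A^m$ and $t\colon A^m\to A$ with $\overline t\,\overline s=1$ and $\overline b\,\overline s=0$.

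Set $y:=gs$. Then $\theta:=tg'(1-e_F)y=ts-tabs$ is an automorphism of $A$, because $\overline\theta=1$. Set $H:=\supp y(u)\setminus F$ and $\rho:=\theta^{-1}tg'e_H$. From $e_Hy(u)=(1-e_F)y(u)$ we get $\rho y(u)=u$. The other properties are clear.
\end{proof}

\begin{proposition}\label{chain}
Let $A_n$, $n\in\N$, be direct summands of $M$ with semilocal endomorphism rings, and let $f_n\colon A_n\to A_{n+1}$ be morphisms. Let $u_0\in A_0$ and $u_{n+1}:=f_n(u_n)$. Then $u_n=gf_n(u_n)$ for some $n$ and some $g\colon A_{n+1}\to A_n$.
\end{proposition}

\begin{proof}
Start with $F_0:=\emptyset$. Given $F_n$, apply Lemma~\ref{avoidfinite} to $A_n,u_n,n,F_n$ to get $H_n,y_n,\rho_n$, and put $F_{n+1}:=F_n\cup H_n$. The sets $H_n$ are pairwise disjoint, so the family $(\rho_n)$ is summable. Moreover,
\begin{equation}\label{tri}
\rho_ny_n(u_n)=u_n,\qquad \rho_ny_k(u_k)=0\quad\text{for }k<n.
\end{equation}
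Let $z_n\colon A_n\to P$ be the morphism whose component in $P_k$ is $0$ for $k<n$, is $py_n$ for $k=n$, and is $py_kf_{k-1}\cdots f_n$ for $k>n$. Then $z_n-z_{n+1}f_n=py_n$. Choose liftings $w_n$ of $z_n$. The morphisms
\[
\varepsilon_n:=w_n-w_{n+1}f_n-y_n
\]
have their images in $\ker p$. Define $\eta_n\colon A_n\to\ker p$ recursively, and then $h\colon C\to\ker p$, by
\[
\eta_n:=\varepsilon_n-\sum_{k<n}\eta_k\rho_ky_n,\qquad h:=\sum_{k\in\N}\eta_k\rho_k .
\]
By \eqref{tri}, $hy_n(u_n)=\varepsilon_n(u_n)$. Hence $(1+h)y_n(u_n)=w_n(u_n)-w_{n+1}(u_{n+1})$.

Since $p(1+h)=p$, the endomorphism $1+h$ is invertible. Put $w_n':=(1+h)^{-1}w_n$. Summing the last equalities gives
\[
w_0'(u_0)=\sum_{k\le n}y_k(u_k)+w'_{n+1}(u_{n+1})\qquad(n\in\N).
\]
Choose $n$ with $\rho_nw'_0(u_0)=0$ and apply $\rho_n$. By \eqref{tri}, $u_n=-\rho_nw'_{n+1}f_n(u_n)$.
\end{proof}

We come to our first main result.

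\begin{theorem}\label{semilocal}
Let $W$ and $M\in\Add(W)$ be direct sums of modules with semilocal endomorphism rings. If $M^\kappa$ has an $\Add(W)$-cover for some infinite $\kappa$, then $M$ has a perfect decomposition. In particular, {\rm (A), (B), (C)} and {\rm (D$_{\aleph_0}$)} are equivalent for every direct sum $M$ of modules with semilocal endomorphism rings.
\end{theorem}

\begin{proof}
Write $M=\bigoplus_{i\in I}M_i$ with $M_i$ indecomposable and $S_i:=\End(M_i)$ semilocal. Let $f\in J(S_i)$. Since $1-gf$ is invertible for every $g\in S_i$, Proposition~\ref{chain} for the constant sequence $f$ shows that each element of $M_i$ is killed by a power of $f$. That is, $f$ is locally nilpotent.

Now let $a\in S_i$ with $a(1-a)\in J(S_i)$. The polynomials $t^n$ and $(1-t)^n$ are comaximal in $\mathbb Z[t]$, so
\[
M_i=\Bigl(\bigcup_n\ker a^n\Bigr)\oplus\Bigl(\bigcup_n\ker(1-a)^n\Bigr).
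\]
As $M_i$ is indecomposable, one of $a$ and $1-a$ is locally nilpotent, and the other is therefore invertible. Thus the semisimple ring $S_i/J(S_i)$ has no non-trivial idempotents, and $S_i$ is local.

Finally, let $f_n\colon M_{i_n}\to M_{i_{n+1}}$ be non-isomorphisms and $u_0\in M_{i_0}$. Proposition~\ref{chain} gives $u_n=gf_n(u_n)$ for some $n$ and $g$. Since $M_{i_{n+1}}$ is indecomposable, $f_n$ is not a split monomorphism. So $gf_n\in J(S_{i_n})$, whence $u_n=0$. The family $(M_i)_{i\in I}$ is therefore locally $T$-nilpotent. For the last assertion, take $W=M$.
\end{proof}

\begin{corollary}\label{uniserial}
The following conditions are equivalent for every non-zero uniserial module $U$.
\begin{enumerate}
\item $\Add(U)$ is closed under direct limits.
\item $\Add(U)$ is covering.
\item $U^{\N}$ has an $\Add(U)$-cover.
\item For all non-invertible $f_0,f_1,\ldots\in\End(U)$ and every $u\in U$, there is $n$ with $f_n\cdots f_0(u)=0$.
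\end{enumerate}
\end{corollary}

\begin{proof}
If (4) holds, every non-invertible endomorphism $f$ is locally nilpotent, so $1-f$ is invertible and $\End(U)$ is local. Since $U$ is indecomposable, (4) therefore says exactly that $U$ has a perfect decomposition. Now apply Theorem~\ref{semilocal}.
\end{proof}

In particular, $U^\N$ has no $\Add(U)$-cover if $U$ has an injective endomorphism that is not surjective. This applies to every uniserial module whose endomorphism ring is not local.

\section{The general case}\label{s4}

Call a module \emph{$\kappa$-bounded} if it is $\kappa$-generated and has cardinality less than $2^\kappa$. Every module of cardinality at most $\kappa$ is $\kappa$-bounded. A direct sum of at most $\kappa$ modules that are $\kappa$-bounded is again $\kappa$-bounded, because $\operatorname{cf}(2^\kappa)>\kappa$ by K\"onig's theorem.

\emph{In this section, until the end of the proof of Theorem~\ref{general}, $W$ is a direct sum of $\kappa$-bounded modules, $M\in\Add(W)$, and $p\colon C\to P:=M^\kappa$ is an $\Add(W)$-cover.}

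By the Kaplansky--Walker theorem \cite[Theorem~26.1]{AF}, a direct summand of a direct sum of $\kappa$-generated modules is a direct sum of $\kappa$-generated modules. This applies to every module in $\Add(W)$. Fix a decomposition $C=\bigoplus_{x\in X}C_x$ into $\kappa$-generated modules. For $F\subseteq X$, let $\pi_F$ be the projection of $C$ onto $C_F:=\bigoplus_{x\in F}C_x$. If $|F|\le\kappa$, then $C_F$ embeds in a direct sum of at most $\kappa$ modules that are $\kappa$-bounded, so $|C_F|<2^\kappa$. By partitioning $\kappa$, write $P=\prod_{\alpha<\kappa}P_\alpha$ with $P_\alpha\cong P$.

\begin{lemma}\label{avoid}
Let $A\in\Add(M)$, $u\in A$, $\alpha<\kappa$, and $F\subseteq X$ with $|F|\le\kappa$. There exist a $\kappa$-generated module $B\in\Add(W)$, a set $H\subseteq X\setminus F$ with $|H|\le\kappa$, and morphisms $i\colon A\to B$, $r\colon B\to A$, $y\colon B\to C$, $\rho\colon C\to B$ such that
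\[
ri(u)=u,\quad \rho y=1_B,\quad py(B)\subseteq P_\alpha,\quad y(B)\subseteq C_{F\cup H},\quad \rho=\rho\pi_H.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lift}(2) to an isomorphism of $P$ onto $P_\alpha$. We get $j,q\in\End(C)$ with $qj=1$ and $pj(C)\subseteq P_\alpha$. Choose $F'\subseteq X$ with $|F'|\le\kappa$ and $q(C_F)\subseteq C_{F'}$. Since $A\in\Add(M)$, there are $n\ge1$, $a\colon A\to M^n$ and $b\colon M^n\to A$ with $ba(u)=u$.

Identify $P$ with $(M^n)^\kappa$. For $Y\subseteq\kappa$, let $g_Y\colon M^n\to C$ be a lifting of the morphism $M^n\to(M^n)^\kappa$ whose components are $1$ on $Y$ and $0$ outside $Y$. As $|C_{F'}|<2^\kappa$, there are $Y\ne Y'$ such that $g:=g_Y-g_{Y'}$ satisfies $\pi_{F'}ga(u)=0$. So $ga(u)\in C_G$ for a finite set $G$ disjoint from $F'$. One of the components of $pg$ is $\pm1$, so $g$ has a left inverse $g'$.

Put $B:=C_G$, $i:=\pi_Gga$, $r:=bg'|_B$ and $y:=j|_B$. Then $ri(u)=u$ and $py(B)\subseteq P_\alpha$. The morphism $\pi_Gq$ is a left inverse of $y$, and it vanishes on $C_F$. Choose $H\subseteq X\setminus F$ with $|H|\le\kappa$ and $y(B)\subseteq C_{F\cup H}$, and put $\rho:=\pi_Gq\pi_H$.
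\end{proof}

The next proposition is the heart of the proof. We enlarge a locally split submodule to a direct sum of modules supplied by Lemma~\ref{avoid}, and we split that direct sum by means of the cover.

\begin{proposition}\label{split}
Every $\kappa$-generated locally split submodule $D$ of a module $N\in\Add(M)$ is a direct summand of $N$.
\end{proposition}

\begin{proof}
Replacing $N$ by a direct summand containing $D$, we may assume that $N$ is $\kappa$-generated. Let $(d_\alpha)_{\alpha<\kappa}$ generate $D$.

\smallskip
\emph{Step 1. The data.} For $\alpha<\kappa$ we shall construct a $\kappa$-generated module $B_\alpha\in\Add(W)$, disjoint sets $F_\alpha,H_\alpha\subseteq X$ of cardinality at most $\kappa$, and morphisms
\begin{gather*}
m_\alpha\colon B_\alpha\to N_{\alpha+1},\qquad s_\alpha\colon N_{\alpha+1}\to B_\alpha,\\
y_\alpha\colon B_\alpha\to C,\qquad \rho_\alpha\colon C\to B_\alpha,\qquad v_\alpha\colon N_\alpha\to C.
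\end{gather*}
Here, for $\delta\le\kappa$, we write
\[
N_\delta:=N\oplus\bigoplus_{\alpha<\delta}B_\alpha,\qquad
D_\delta:=D\oplus\bigoplus_{\alpha<\delta}B_\alpha,\qquad
K_\delta:=\sum_{\alpha<\delta}m_\alpha(B_\alpha).
\]
A morphism defined on $N_\alpha$ is always extended by zero to the summands $B_\beta$ with $\beta\ge\alpha$. We denote by $w_\delta\colon N_\delta\to P$ the morphism whose component in $P_\alpha$ is $py_\alpha s_\alpha$ for $\alpha<\delta$ and $0$ for $\alpha\ge\delta$. The data are to satisfy the following conditions.
\begin{enumerate}
\item[(a)] $s_\alpha m_\alpha=1$ and $s_\alpha(K_\alpha)=0$.
\item[(b)] $d_\alpha\in K_{\alpha+1}\subseteq D_{\alpha+1}$ and $N_{\alpha+1}/K_{\alpha+1}\cong N_\alpha/K_\alpha$.
\item[(c)] $\rho_\alpha y_\alpha=1$, $py_\alpha(B_\alpha)\subseteq P_\alpha$, $y_\alpha(B_\alpha)\subseteq C_{F_\alpha\cup H_\alpha}$ and $\rho_\alpha=\rho_\alpha\pi_{H_\alpha}$.
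\item[(d)] $pv_\alpha=w_\alpha$, $v_\alpha(N_\alpha)\subseteq C_{F_\alpha}$, and $F_\beta\cup H_\beta\subseteq F_\alpha$ for all $\beta<\alpha$.
\end{enumerate}

\smallskip
\emph{Step 2. Let $\delta\le\kappa$, and suppose that the data have been constructed for all $\alpha<\delta$. Then $K_\delta$ is a direct summand of $N_\delta$, and $N_\delta/K_\delta\in\Add(M)$.}

Put $B:=\bigoplus_{\alpha<\delta}B_\alpha$, and let $m\colon B\to N_\delta$ be the morphism with restrictions $m_\alpha$. Its image is $K_\delta$. By (a), $s_\beta m_\alpha$ is $1$ for $\beta=\alpha$ and $0$ for $\beta>\alpha$. Therefore
\[
w_\delta m_\alpha=py_\alpha+w_\alpha m_\alpha=p(y_\alpha+v_\alpha m_\alpha).
\]
So the morphism $y\colon B\to C$ with restrictions $y_\alpha+v_\alpha m_\alpha$ is a lifting of $w_\delta m$.

The sets $H_\alpha$ are pairwise disjoint, so $(\rho_\alpha)_{\alpha<\delta}$ is summable and defines $\rho\colon C\to B$. By (c) and (d), $\rho_\beta v_\alpha=0$ for $\beta\ge\alpha$, and $\rho_\beta y_\alpha=0$ for $\beta>\alpha$. Hence $\rho y-1$ maps each $B_\alpha$ into $\bigoplus_{\beta<\alpha}B_\beta$. It thus lowers the largest index in the support of every non-zero element, and so it is locally nilpotent. It follows that $\rho y$ is an automorphism and $y$ is a split monomorphism.

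Since $N_\delta\in\Add(W)$, there is a lifting $v$ of $w_\delta$. Then $vm$ is a second lifting of $w_\delta m$. By Lemma~\ref{lift}(1), $vm$ is a split monomorphism, and hence so is $m$. This proves that $K_\delta$ is a direct summand of $N_\delta$.

We prove that $N_\delta/K_\delta\in\Add(M)$ by induction on $\delta$. The case $\delta=0$ is clear, and the successor case follows from (b). Let $\delta$ be a limit ordinal. The restriction of the projection $N_\delta\to N_\delta/K_\delta$ to any one of the summands $N$, $B_\alpha$ factors through $N_\beta/K_\beta$ for some $\beta<\delta$. So this split epimorphism factors through a module in $\Add(M)$, and its codomain belongs to $\Add(M)$.

\smallskip
\emph{Step 3. The construction.} Let $\alpha<\kappa$, and suppose that the data have been constructed below $\alpha$. Choose a lifting $v_\alpha$ of $w_\alpha$. Since $N_\alpha$ is $\kappa$-generated, there is a set $F_\alpha$ of cardinality at most $\kappa$ that satisfies (d).

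By Step~2, $N_\alpha=K_\alpha\oplus Q$ with $Q\in\Add(M)$. Let $e\colon N_\alpha\to Q$ be the projection, and put $u:=e(d_\alpha)$. Lemma~\ref{avoid}, applied to $Q,u,\alpha,F_\alpha$, gives $B_\alpha,H_\alpha,y_\alpha,\rho_\alpha$ satisfying (c), together with $i\colon Q\to B_\alpha$ and $r\colon B_\alpha\to Q$ such that $ri(u)=u$.

From $K_\alpha\subseteq D_\alpha$ we get $e(D_\alpha)\subseteq D_\alpha$, and in particular $u\in D_\alpha$. As $D_\alpha$ is locally split in $N_\alpha$, there is $h\colon N_\alpha\to D_\alpha$ with $h(u)=u$. Replacing $r$ by $ehr$, we may assume that $r(B_\alpha)\subseteq Q\cap D_\alpha$. With respect to $N_{\alpha+1}=N_\alpha\oplus B_\alpha$, define
\[
m_\alpha(b):=\bigl(r(b),\,b-ir(b)\bigr),\qquad s_\alpha(x,b):=ie(x)+b.
\]
Then (a) holds and $K_{\alpha+1}\subseteq D_{\alpha+1}$. We have $m_\alpha(i(u))=(u,0)$ and $d_\alpha-u\in K_\alpha$, so $d_\alpha\in K_{\alpha+1}$. Finally, $N_{\alpha+1}/K_{\alpha+1}\cong(Q\oplus B_\alpha)/m_\alpha(B_\alpha)$. This module is isomorphic to the kernel of $s_\alpha$ on $Q\oplus B_\alpha$, which is $\{\,(x,-i(x))\mid x\in Q\,\}\cong Q$. So (b) holds.

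\smallskip
\emph{Step 4. Conclusion.} By (b), $D\subseteq K_\kappa\subseteq D_\kappa$. By Step~2 there is a projection of $N_\kappa$ onto $K_\kappa$. Restrict it to $N$ and compose it with the canonical projection $D_\kappa\to D$. The result is a morphism $N\to D$ that is the identity on $D$.
\end{proof}

It remains to remove the bound on the number of generators. For this we need a chain condition, which we obtain by the argument of Bass.

\begin{lemma}\label{bass}
Let $f_n\colon A_n\to A_{n+1}$, $n\in\N$, be morphisms between modules in $\Add(M)$, and let $V\subseteq A_0$ be finite. For $u\in A_0$, put $u_0:=u$ and $u_{n+1}:=f_n(u_n)$. Then there are $n$ and $g\colon A_{n+1}\to A_n$ such that $g(u_{n+1})=u_n$ for all $u\in V$.
\end{lemma}

\begin{proof}
We can choose $\kappa$-generated direct summands $A_n'$ of $A_n$ with $V\subseteq A_0'$ and $f_n(A_n')\subseteq A_{n+1}'$. So we may assume that $A:=\bigoplus_nA_n$ is $\kappa$-generated. Define $m\in\End(A)$ by $m(a):=a-f_n(a)$ for $a\in A_n$. Then $m$ is injective, and
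\[
A=m(A_0)\oplus\dots\oplus m(A_n)\oplus\bigoplus_{k>n}A_k
\]
for all $n$. So $m(A)$ is locally split, and $m$ has a left inverse $t$ by Proposition~\ref{split}. Let $t_n\colon A\to A_n$ be the components of $t$, and choose $n$ with $t_n(V)=0$. For $u\in V$, applying $t_n$ to $u=\sum_{k\le n}m(u_k)+u_{n+1}$ gives $u_n=-t_n(u_{n+1})$.
\end{proof}

We can now prove our second main result.

\begin{theorem}\label{general}
Let $W$ be a direct sum of $\kappa$-bounded modules and $M\in\Add(W)$. If $M^\kappa$ has an $\Add(W)$-cover, then $M$ has a perfect decomposition. In particular, {\rm (A), (B), (C)} and {\rm (D$_\kappa$)} are equivalent for every direct sum $M$ of $\kappa$-bounded modules, and so for every module $M$ with $|M|\le\kappa$.
\end{theorem}

\begin{proof}
Let $K=\bigoplus_{i\in I}K_i$ be a local direct summand of $N\in\Add(M)$. By Theorem~\ref{AS}, it suffices to prove that $K$ is a direct summand. Refining the decomposition of $K$, we may assume that all $K_i$ are non-zero and $\kappa$-generated. By Zorn's lemma, the set of the $K_i$ is contained in a maximal set of non-zero $\kappa$-generated submodules that form a local direct summand of $N$. It is enough to show that the sum of such a maximal set is $N$. So assume that $\{\,K_i\mid i\in I\,\}$ is maximal and that $K\ne N$.

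Write $N=\bigoplus_{j\in J}N_j$, where $N_j$ has a generating set $G_j$ with $|G_j|\le\kappa$. We denote partial sums by $K_{I'}$ and $N_{J'}$. If $I'\subseteq I$ is finite, then $N/K_{I'}\in\Add(M)$. For each finite set $V\subseteq N$ there is a finite set $I_V\subseteq I$ with the following property.
\begin{enumerate}
\item[$(*)$] For every finite $I'$ with $I_V\subseteq I'\subseteq I$, some morphism $N/K_{I'}\to N/K_{I_V}$ sends $u+K_{I'}$ to $u+K_{I_V}$ for all $u\in V$.
\end{enumerate}
Otherwise there would be an increasing sequence of finite sets $I_n$ for which the projections $N/K_{I_n}\to N/K_{I_{n+1}}$ contradict Lemma~\ref{bass}.

Choose $j_0\in J$ with $N_{j_0}\nsubseteq K$. Closing off in countably many steps, we find $I^*\subseteq I$ and $J^*\subseteq J$ of cardinality at most $\kappa$ such that $j_0\in J^*$, $K_{I^*}\subseteq N_{J^*}$, and $I_V\subseteq I^*$ for every finite $V\subseteq\bigcup_{j\in J^*}G_j$. By Proposition~\ref{split}, $N_{J^*}=K_{I^*}\oplus A$ for some $A$, which is non-zero and $\kappa$-generated. Let $e\colon N\to A$ be a projection that vanishes on $K_{I^*}$.

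Let $I'\subseteq I$ be finite and $a\in A$. Choose a finite set $V\subseteq\bigcup_{j\in J^*}G_j$ with $a\in\sum_{u\in V}uR$. Consider the composite
\[
N/K_{I'}\longrightarrow N/K_{I'\cup I_V}\longrightarrow N/K_{I_V}\longrightarrow A
\]
of the projection, a morphism as in $(*)$, and the morphism induced by $e$. It sends $a+K_{I'}$ to $a$. Hence the canonical morphism $A\to N/K_{I'}$ is injective and has a locally split image. By Proposition~\ref{split}, this image is a direct summand. Thus $K_{I'}\cap A=0$ and $K_{I'}\oplus A$ is a direct summand of $N$, for every finite $I'\subseteq I$. This contradicts maximality.

For the last assertion, take $W=M$.
\end{proof}

Recall that the pure-projective modules are the direct summands of direct sums of finitely presented modules, and that $R$ is \emph{right pure semisimple} if all right $R$-modules are pure-projective.

\begin{corollary}\label{rings}
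Let $R$ be a ring and $\kappa$ an infinite cardinal. Assume that $2^\kappa>|R|$ or that $R$ is semilocal.
\begin{enumerate}
\item $R$ is right perfect if and only if $R_R^\kappa$ has a projective cover.
\item If $M$ is a direct sum of finitely presented modules and $M^\kappa$ has a pure-projective cover, then $M$ has a perfect decomposition.
\item Let $W$ be the direct sum of a representative set of the finitely presented modules. Then $R$ is right pure semisimple if and only if $W^\kappa$ has a pure-projective cover.
\end{enumerate}
\end{corollary}

\begin{proof}
If $2^\kappa>|R|$, finitely presented modules are $\kappa$-bounded. If $R$ is semilocal, they have semilocal endomorphism rings \cite{FH}. So Theorem~\ref{general} or Theorem~\ref{semilocal} applies, and gives (1) and (2). For (3), note that every module is a direct limit of finitely presented modules. Hence $\Add(W)$ is closed under direct limits if and only if it contains all modules.
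\end{proof}

\section{Examples}\label{s5}

The definition of a $\kappa$-bounded module restricts both the cardinality and the number of generators. We show that neither restriction can be relaxed in Theorem~\ref{general}. For the cardinality, a well-known ring suffices.

\begin{example}
Let $V$ be a vector space of dimension $\kappa$ over the field with two elements, and put $S:=\End(V)$. Since $V^{(\kappa)}\cong V$, we have $S^\kappa\cong\Hom(V^{(\kappa)},V)\cong S$ as left $S$-modules. Let $R:=S^{\mathrm{op}}$. The module $R_R$ is cyclic of cardinality $2^\kappa$, and $R_R^\kappa$ is its own projective cover. But $R$ is not right perfect, because it has infinitely many non-zero orthogonal idempotents. So the inequality $2^\kappa>|R|$ in Corollary~\ref{rings}(1) cannot be replaced by $2^\kappa\ge|R|$.
\end{example}

This example says nothing about modules of cardinality between $\kappa$ and $2^\kappa$. We now construct a module of dimension $\lambda:=\kappa^+$ over an arbitrary field $k$. The construction was suggested by the way in which Roelcke and Dierolf \cite{RD} obtain incomplete quotients of complete topological groups, and it uses the bijections familiar from Ulam matrices.

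For $\kappa\le\alpha<\lambda$, choose a bijection $\varphi_\alpha\colon\alpha\to\kappa$, in such a way that $\varphi_{\kappa+\xi}(0)=\xi$ for all $\xi<\kappa$. We call the elements of
\[
\Delta:=\{\,(\alpha,\gamma)\mid \kappa\le\alpha<\lambda,\ \gamma<\alpha\,\}
\]
\emph{points}. The \emph{lines} are the sets
\begin{align*}
c_\gamma&:=\{\,(\alpha,\gamma')\in\Delta\mid\gamma'=\gamma\,\}&&(\gamma<\lambda),\\
d_\xi&:=\{\,(\alpha,\gamma)\in\Delta\mid\varphi_\alpha(\gamma)=\xi\,\}&&(\xi<\kappa).
\end{align*}
The $\kappa$ lines $d_\xi$ cover $\Delta$, and each row $\{\alpha\}\times\alpha$ meets each line in at most one point. The incidence graph of points and lines is connected, because no line is empty and every $d_\xi$ meets $c_0$.

Consider the quiver whose vertices are the points, the lines, and one further vertex $o$. For each line $\ell$ and each point $\delta\in\ell$, it has an arrow $o\to\ell$ and an arrow $\ell\to\delta$. For each $\gamma<\lambda$, it also has an arrow $c_\gamma\to o$. Let $R$ be its path algebra over $k$, with an identity adjoined. We view a representation as a right $R$-module by taking the direct sum of its vector spaces. Morphisms of representations are then the same as $R$-linear maps. All tensor products below are over $k$. Define three representations.

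\begin{itemize}
\item $N$ has $N_o=k$, $N_\ell=k^{(\ell)}$ and $N_\delta=k$. The two arrows attached to $\delta\in\ell$ act as the injection and the projection of the coordinate $\delta$. The arrow $c_\gamma\to o$ acts as the sum of the coordinates.
\item $Q$ has $Q_o=0$, $Q_\ell=k1_\ell$ and $Q_\delta=k1_\delta$. The arrow $\ell\to\delta$ sends $1_\ell$ to $1_\delta$.
\item Let $K:=k^{(\lambda)}\otimes N=\bigoplus_{\gamma<\lambda}K_\gamma$, where each $K_\gamma$ is a copy of $N$. Then $E$ is obtained from $K\oplus Q$ by one change: for each $\gamma$, the arrow $c_\gamma\to o$ sends $1_{c_\gamma}$ to $1\in(K_\gamma)_o$ instead of $0$.
\end{itemize}

Thus $K$ is a submodule of $E$, and $E/K=Q$. The module $N$ is generated by $1\in N_o$, and the incidence graph is connected. So for every vector space $V$,
\begin{equation}\label{homs}
\Hom(N,V\otimes N)=V,\quad \Hom(N,V\otimes Q)=0,\quad \Hom(Q,V\otimes Q)=V.
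\end{equation}

\begin{lemma}\label{E}
The following statements hold.
\begin{enumerate}
\item Every morphism $E\to K$ vanishes on $K_\gamma$ for all but at most $\kappa$ indices $\gamma$.
\item For $\kappa\le\alpha<\lambda$, there is $e_\alpha\colon E\to\bigoplus_{\gamma<\alpha}K_\gamma$ that is the identity on $K_\gamma$ for $\gamma<\alpha$ and is zero on $K_\gamma$ for $\gamma\ge\alpha$.
\item Every endomorphism of $E$ is the sum of a scalar and a morphism $E\to K$.
\end{enumerate}
In particular, $K$ is a local direct summand of $E$, but not a direct summand.
\end{lemma}

\begin{proof}
Let $f\colon E\to V\otimes N$ be a morphism, and put $x_\delta:=f(1_\delta)\in V$. The arrows $\ell\to\delta$ force $f(1_\ell)=(x_\delta)_{\delta\in\ell}\in V^{(\ell)}$, so the family $(x_\delta)$ has finite support on each line. The arrow $c_\gamma\to o$ forces $f|_{K_\gamma}$ to correspond, under \eqref{homs}, to $\sum_{\delta\in c_\gamma}x_\delta$. Conversely, every family $(x_\delta)\in V^\Delta$ with finite support on each line defines a morphism by these formulas.

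Since $\kappa$ lines cover $\Delta$, such a family has at most $\kappa$ non-zero members. This proves (1). For (2), take $V:=k^{(\alpha)}$, let $x_{(\alpha,\gamma)}$ be the $\gamma$-th basis vector for $\gamma<\alpha$, and let $x_\delta:=0$ outside the row $\{\alpha\}\times\alpha$. For (3), observe that by \eqref{homs} every endomorphism of $E$ maps $K$ into $K$ and induces a scalar on $Q$.
\end{proof}

\begin{proposition}\label{cover}
Let $M:=E\oplus Q$. Then $M^\kappa$ has an $\Add(M)$-cover.
\end{proposition}

\begin{proof}
Put $P:=M^\kappa=E^\kappa\oplus Q^\kappa$ and $T:=(k^{(\lambda)})^\kappa$. The canonical maps $k^\kappa\otimes E\to E^\kappa$ and $T\otimes N\to K^\kappa$ are injective, and we view them as inclusions. By \eqref{homs}, every morphism $N\to P$ has its image in $T\otimes N$. Write $T=(k^\kappa\otimes k^{(\lambda)})\oplus Y$. Since $(k^\kappa\otimes E)\cap K^\kappa=k^\kappa\otimes K$, we have
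\[
C_0:=(k^\kappa\otimes E)+(T\otimes N)=(k^\kappa\otimes E)\oplus(Y\otimes N).
\]
By Lemma~\ref{E}(2), $N\in\Add(M)$, so $C_0\in\Add(M)$. Choose a vector space complement $Z$ of $\Hom(Q,C_0)$ in $\Hom(Q,P)$. Let
\[
p\colon C:=C_0\oplus(Z\otimes Q)\longrightarrow P
\]
be the inclusion on $C_0$ and the evaluation on $Z\otimes Q$. By \eqref{homs}, both $\Hom(N,p)$ and $\Hom(Q,p)$ are bijective.

It follows that $\Hom(N,\ker p)=\Hom(Q,\ker p)=0$. Hence $\Hom(E,\ker p)=0$, and so $\Hom(C,\ker p)=0$. Therefore the identity is the only $g\in\End(C)$ with $pg=p$.

It remains to show that every $f\colon E\to P$ factors through $p$. By Lemma~\ref{E}(3), after subtracting a morphism $E\to k^\kappa\otimes E$, we may assume that $f(E)\subseteq K^\kappa\oplus Q^\kappa$. The components $E\to Q$ of $f$ vanish on $K$. Each of the $\kappa$ components $E\to K$ is non-zero on at most $\kappa$ of the modules $K_\gamma$. As $\lambda=\kappa^+$ is regular, there is $\alpha$ with $\kappa\le\alpha<\lambda$ such that $f(K_\gamma)=0$ for all $\gamma\ge\alpha$. Then $f-fe_\alpha$ vanishes on $K$. So it factors through $Q$, and hence through $p$. Finally, $fe_\alpha$ factors through $p$, because its image is contained in $f(K)\subseteq C_0$.
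\end{proof}

This gives the last of our main results.

\begin{theorem}\label{sharp}
The following conditions are equivalent for infinite cardinals $\kappa$ and~$\mu$.
\begin{enumerate}
\item For every module $M$ of cardinality $\mu$, over any ring, $\Add(M)$ is covering as soon as $M^\kappa$ has an $\Add(M)$-cover.
\item $\kappa\ge\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{general} gives (2)$\Rightarrow$(1). Suppose that $\kappa<\mu$, and carry out the construction above over a field $k$ of cardinality $\mu$. The module $M=E\oplus Q$ has dimension $\kappa^+\le\mu$ over $k$, so $|M|=\mu$. By Proposition~\ref{cover}, $M^\kappa$ has an $\Add(M)$-cover. By Lemma~\ref{E} and Theorem~\ref{AS}, $M$ has no perfect decomposition. Hence $M^\mu$ has no $\Add(M)$-cover, by Theorem~\ref{general}.
\end{proof}

\end{document}
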